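\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Claim}{Claim}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the Kawaguchi--Silverman conjecture for skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x,y)=(g(x),\Phi(x,y))$ be a skew product defined over $\Qb$. We prove that every Zariski dense orbit has arithmetic degree equal to the dynamical degree of $f$ for three classes of such maps, in any dimension. The first consists of all dominant endomorphisms of $\Gm^r\times\A^1$ and $\Gm^r\times\PP^1$ over a simple monomial map. The second consists of polynomial skew products on $\Gm^r\times\A^s$ over an arbitrary monomial map, and the third of triangular polynomial maps with increasing degrees. In the last two classes we impose an explicit condition on the leading terms and none on the lower terms. We show that if the degree on the fibres exceeds the dynamical degree of the base, then the fibrewise canonical height of a dense orbit is positive.
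\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety over $\Qb$ and $f\colon X\to X$ a dominant morphism. Kawaguchi and Silverman \cite{ks} conjectured that heights along a Zariski dense orbit grow at the same exponential rate as the degrees of the iterates of $f$. It is known that they cannot grow faster \cite{mat}. The difficulty is to exclude dense orbits along which they grow more slowly. We exclude them for several classes of skew products whose degree growth comes from the fibres.

To state the conjecture, fix a smooth projective compactification of $X$, an ample divisor $H$ on it and a height function $h_H\geq1$.

\begin{flushleft}{\bf The dynamical degree}\end{flushleft}

For $0\le i\le\dim X$ put
\[
\lambda_i(f)=\lim_{n\to\infty}\bigl((f^n)^*H^i\cdot H^{\dim X-i}\bigr)^{1/n}.
\]
The (first) dynamical degree is $\delta_f=\lambda_1(f)$.

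\begin{flushleft}{\bf The arithmetic degree}\end{flushleft}

For $P\in X(\Qb)$ put $\alpha_f(P)=\lim_{n\to\infty}h_H(f^n(P))^{1/n}$, when this limit exists. Neither degree depends on the choices made.

\begin{Conj}[\cite{sil,ks}]\label{ksc}
If the orbit of $P\in X(\Qb)$ is Zariski dense, then $\alpha_f(P)$ exists and equals $\delta_f$.
\end{Conj}

The conjecture is also made for rational maps. The known cases include:
\begin{enumerate}
\item endomorphisms of tori and of semiabelian varieties \cite{sil,ms};
\item endomorphisms of smooth projective surfaces \cite{kaw,mss};
\item endomorphisms of smooth projective varieties that admit an int-amplified endomorphism \cite{mz};
\item generic orbits of maps with $\lambda_1>\lambda_2$ \cite{mw};
\item rational surface maps with $\lambda_1>\lambda_2$ or $\lambda_1^2=\lambda_2$ \cite{xie}.
\end{enumerate}

Consider a skew product $f(x,y)=(g(x),\Phi(x,y))$ whose general fibre map is an endomorphism of degree $d$ of a projective space. Then $\delta_f=\max\{\delta_g,d\}$. If $d\le\delta_g$, the conjecture for $f$ follows from the conjecture for $g$. If $d>\delta_g$, one has to show that the second coordinate of a dense orbit cannot keep its height comparable to that of the first. In this case $\lambda_2(f)\ge\lambda_1(f)$, and the results above do not apply in general.

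A \emph{monomial map} is a dominant endomorphism $g$ of the variety $\Gm^r$. Thus $g^*x^I=c_Ix^{AI}$ for $I\in\Z^r$, where $c_I\in\Qb^*$ and $A$ is an integer matrix with $\det A\ne0$. We call $g$ \emph{simple} if the characteristic polynomial of $A^m$ is irreducible over $\Q$ for all $m\ge1$. This is automatic for $r=1$. Every dominant endomorphism of $\Gm^r\times\A^s$ or $\Gm^r\times\PP^1$ is a skew product over a monomial map.

\begin{Thm}\label{main1}
Conjecture \ref{ksc} holds for every dominant endomorphism of $\Gm^r\times\A^1$ or $\Gm^r\times\PP^1$ whose base map is simple.
\end{Thm}

Under a condition on the leading terms we can treat every monomial map and every fibre dimension.

\begin{Thm}\label{main2}
Let $f=(g,\Phi_1,\dots,\Phi_s)$ be an endomorphism of $\Gm^r\times\A^s$, where $g$ is a monomial map with matrix $A$ and the $\Phi_i$ have degree $d\ge1$ in $y$. Let $a\in\Qb[x_1^{\pm1},\dots,x_r^{\pm1}]$ be the resultant of their parts of degree $d$. Assume that the vectors
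\[
A^l(I-I'),\qquad l\ge0,\quad x^I,\,x^{I'}\text{ monomials occurring in }a,
\]
span $\Q^r$. Then Conjecture \ref{ksc} holds for $f$.
\end{Thm}

For $s=1$ the resultant is the leading coefficient. So the theorem applies, for example, to $\Phi=(1+x_1+\dots+x_r)y^d+(\text{any lower terms})$ over any monomial map.

\begin{Thm}\label{main3}
Let $f=(f_1(x_1),f_2(x_1,x_2),\dots,f_N(x_1,\dots,x_N))$ be a dominant endomorphism of $\A^N$. Let $d_i$ and $a_i$ be the degree and the leading coefficient of $f_i$ with respect to $x_i$. Assume that there is an index $j$ such that
\begin{enumerate}
\item $d_1<d_2<\dots<d_j=\max_i d_i$;
\item for $2\le i\le j$, the polynomial $a_i$ in the variable $x_{i-1}$ has at least two distinct roots in an algebraic closure of $\Qb(x_1,\dots,x_{i-2})$.
\end{enumerate}
Then Conjecture \ref{ksc} holds for $f$. If $j=N$, then a Zariski dense orbit meets every proper subvariety in a finite set.
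\end{Thm}

\begin{Rem}
In Theorems \ref{main1} and \ref{main2} we prove more when $d>\delta_g$. Along a dense orbit $(x_n,y_n)$, the sequence $h(y_n)/d^n$ has a positive limit.
\end{Rem}

\begin{Rem}
Triangular maps were considered by Kawaguchi and Silverman \cite{ks14}, who constructed points with $\alpha_f(P)=\delta_f$. For arbitrary maps, Matsuzawa and Xie \cite{mx} construct points whose heights grow at a rate close to $\delta_f$. These results do not decide the conjecture at a given point. Ingram \cite{ing} studied the heights of solutions of $y_{n+1}=\Phi(n,y_n)$. Heights are used in \cite{dml} to study the dynamical Mordell--Lang problem on $\Gm\times\A^1$.
\end{Rem}

\begin{Rem}
We do not prove the conjecture for all skew products. In particular, we leave open monic polynomials over a monomial map that is not simple, and non-polynomial fibre maps whose degree drops over a hypersurface of $\Gm^r$.
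\end{Rem}

In \S\ref{sec:can} we construct the canonical height, and a basis of polynomials that take small values on an orbit of canonical height zero. We prove Theorem \ref{main3} in \S\ref{sec:tri}, Theorem \ref{main2} in \S\ref{sec:mon} and Theorem \ref{main1} in \S\ref{sec:simple}.

In the first two proofs, the determinant of our basis is divisible by a high power of a factor of the resultant, and this is incompatible with the integrality of the orbit. In the third proof the resultant is a unit. We then show that an inequality coming from the Subspace Theorem must be an equality, and deduce that the orbit lies in finitely many fibres of a rational function. Bases made of products of iterates go back to Baker and Rumely \cite{br}. Our way of applying the Subspace Theorem follows Bugeaud, Corvaja and Zannier \cite{bcz,cz} and Levin \cite{lev}.

\begin{flushleft}{\bf Notation.}\end{flushleft}

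\begin{itemize}
\item For a number field $K$, the $\|\cdot\|_v$ are normalized so that the product formula holds and $h[z]=\sum_v\log\|z\|_v$ is the absolute height of the projective point $[z]$. Here $\|z\|_v=\max_i\|z_i\|_v$. We fix an extension of each $\|\cdot\|_v$ to $\Qb$.
\item For an affine point $z$ we put $h(z)=h[1:z]$. We also write $h$ for the height on $\PP^1$, and $h^+=\max\{h,1\}$.
\item $S$ is a finite set of places of $K$ containing the archimedean ones, and $\cO_S$ is the ring of $S$-integers.
\item A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms.
\end{itemize}

\section{Fibrewise canonical heights}\label{sec:can}

We use the following known results.

\begin{Thm}\label{known}\leavevmode
\begin{enumerate}
\item {\rm(\cite[Theorem 1.4]{mat}; see \cite{hs} for a refinement.)} For $f$ as in the introduction and $\rho>\delta_f$, there is $C>0$ such that $h_H(f^n(P))\le C\rho^nh_H(P)$ for all $n\ge0$ and $P\in X(\Qb)$.
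\item {\rm(\cite{dn}.)} If $f$ is a skew product over $g$ whose general fibre map is an endomorphism of degree $d$ of $\PP^s$, then $\delta_f=\max\{\delta_g,d\}$.
\item {\rm(\cite{sil,ms}.)} Conjecture \ref{ksc} holds for monomial maps.
\item {\rm(\cite{bgt15,bgt10}.)} For closed $V\subset X$, the set $\{n\mid f^n(P)\in V\}$ is a union of finitely many arithmetic progressions and a set of density zero. If $f$ is \'etale, the latter set can be taken finite.
\end{enumerate}
\end{Thm}

Suppose that the orbit $(P_n)$ of $P$ is Zariski dense. Then so is every subsequence indexed by an infinite arithmetic progression, since finitely many images of that subsequence cover a tail of the orbit. Thus we may replace $f$ by an iterate and $P$ by some $P_n$. By (4), the visits to a proper closed subset have density zero, and dense orbits of monomial maps are generic.

Call an infinite set $\cN$ of indices \emph{generic} if $(P_n)_{n\in\cN}$ is generic. There are only countably many closed subsets over $\Qb$. Hence, given sets $\cN_1,\cN_2,\dots$ of positive density, there is a generic set $\{n_1<n_2<\cdots\}$ with $n_i\in\cN_i$. If $\cN$ is generic, so is $\cN+1$, because $f$ is dominant.

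By (1), (2) and (3), Theorems \ref{main1} and \ref{main2} hold when $d\le\delta_g$. We therefore work in the following setting.

\medskip
{\bf The setting.}
Let $Y$ be $\Gm^r$ or $\A^r$, with coordinate ring $R$ and function field $F$. Let $g$ be a dominant endomorphism of $Y$ and $\sigma=g^*$. We let $\sigma$ act on polynomials over $R$ through their coefficients. Let $f=(g,\Phi)$ be of one of the following types.
\begin{itemize}
\item[(A)] $X=Y\times\A^s$ and $\Phi\in R[y]^s$ has degree $d$. Its part $\Phi^+$ of degree $d$ has resultant $a\ne0$.
\item[(P)] $X=Y\times\PP^1$ and $\Phi$ is a pair of forms of degree $d$ in $R[U,V]$ whose resultant $a$ is a unit of $R$.
\end{itemize}
Since $R$ is factorial, every dominant endomorphism of $\Gm^r\times\PP^1$ is of type (P). Assume $d>\delta_g$, fix $\rho$ with $\delta_g<\rho<d$, and put $\theta=\log\rho/\log d<1$.

Let $P_n=(x_n,y_n)$ be a Zariski dense orbit such that $(x_n)$ is generic. Dropping finitely many terms, we assume $a(x_n)\neq0$ for all $n$. Put $H_n=h^+(x_n)$. Then $H_n\to\infty$ by Northcott's theorem, and Theorem \ref{known}(1) gives
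\begin{equation}\label{base}
H_{n+l}\le C\rho^lH_n\qquad(n,l\ge0).
\end{equation}
We choose $K$ and $S$ so that $f$ and $P_0$ are defined over $\cO_S$. In particular, the coordinates of $x_n$ are $S$-units when $Y=\Gm^r$.

\begin{Lem}\label{can}
The limit $\hat h=\lim h(y_n)/d^n$ exists, and $h(y_n)=d^n\hat h+O(H_n)$. If $\hat h>0$, then $\alpha_f(P_0)=\delta_f$. If $\hat h>0$ and the fibres are curves, then $(P_n)$ is generic.
\end{Lem}

\begin{proof}
In type (A), the homogenization of $\Phi$ has resultant $\pm a^d$. So in both types the resultant identities and the product formula give the standard estimate $|h(y_{n+1})-dh(y_n)|\le CH_n$ (cf.\ \cite{cs}). By \eqref{base} we have $\sum_{l\ge0}d^{-l-1}H_{n+l}=O(H_n)$, and the first assertion follows by telescoping. The second follows because $H_n=O(\rho^n)$.

For the third, let $Q\in R[y]$ be nonzero. Its leading coefficient does not vanish at $x_n$ for large $n$. For such $n$, the equation $Q(P_n)=0$ forces $h(y_n)=O(H_n)$. This can happen only finitely often when $\hat h>0$.
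\end{proof}

It remains to show that $\hat h\neq0$. In type (A) we use the following basis.

\begin{Prop}\label{basis}
Let $f$ be of type {\rm(A)} and assume $\hat h=0$. Let $\pi$ be a prime factor of $a$ in $R$. There are $c,C>0$ with the following property. For every large $D$, with $m=\binom{D+s}{s}$, there are $Y_1,\dots,Y_m\in R[y]$ of degree at most $D$, defined over $\cO_S$, such that
\begin{enumerate}
\item the matrix $M$ whose rows are the coefficient vectors of the $Y_j$ satisfies $\det M\ne0$ and $\ord_\pi\det M\ge cmD$;
\item $h(Y_1(P_n),\dots,Y_m(P_n))\le CD^\theta H_n$ for all $n$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $f^l=(g^l,\Phi^{(l)})$, so that $\Phi^{(0)}=y$. A \emph{standard product} of weight $t$ is a product
\[
\prod_{l\ge0}(\Phi^{(l)})^{e_l},\qquad e_l\in\Z_{\ge0}^s,\quad|e_l|\le s(d-1),\quad\sum_ld^l|e_l|=t.
\]
It has degree at most $t$. We call its part of degree $t$ its leading part.

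The ring $F[y]/(\Phi^+)$ is a complete intersection and vanishes in degrees above $s(d-1)$. Hence every form of degree $t$ is a sum of forms $y^eG(\Phi^+)$ with $|e|\le s(d-1)$ and $\deg G=(t-|e|)/d$. The same holds for each $\sigma^l\Phi^+$ in place of $\Phi^+$. By induction on $t$, the leading parts of the standard products of weight $t$ span the forms of degree $t$ over $F$. For each $t\le D$, choose standard products whose leading parts are a basis. These are the $Y_j$.

Since $\Phi^{(l)}(P_n)=y_{n+l}$, the height in (2) is at most $s(d-1)\sum_{d^l\le D}h(y_{n+l})$. Thus (2) follows from Lemma \ref{can} and \eqref{base}.

The matrix $M$ is block triangular. So $\det M=\pm\prod_{t\le D}\Delta_t$, where $\Delta_t\ne0$ is the determinant of the chosen leading parts of degree $t$. As $\pi\mid a$, the components of $\Phi^+$ have a common projective zero over a finite extension of the residue field of $R_{(\pi)}$. Let $\cO$ be a discrete valuation ring over $R_{(\pi)}$ with uniformizer $\pi$ and with this extension as residue field. A change of variables in ${\rm GL}_s(\cO)$ does not affect $\ord_\pi\Delta_t$. We may therefore assume that the components of $\Phi^+$ lie in $\mathfrak m=(\pi,y_2,\dots,y_s)\subset\cO[y]$.

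Let $t>s(d-1)$ and $u=\lceil(t-s(d-1))/d\rceil$. Each chosen leading part of degree $t$ equals $y^{e_0}G(\Phi^+)$ for a form $G$ over $R$ of degree at least $u$. So it lies in $\mathfrak m^u$. Its coefficient at a monomial of degree $i<u$ in $y_2,\dots,y_s$ is then divisible by $\pi^{u-i}$. Summing over these monomials gives
\[
\ord_\pi\Delta_t\ge\binom{u+s-1}{s}\ge\frac{u^s}{s!}.
\]
The sum over $t\le D$ is at least a positive constant times $D^{s+1}$. This proves (1).
\end{proof}

\section{Triangular case}\label{sec:tri}

We deduce Theorem \ref{main3} from the following statement.

\begin{Thm}\label{tri}
Let $f$ be as in Theorem \ref{main3} with $j=N$, and let $(P_n)$ be a Zariski dense orbit. Then $(P_n)$ is generic. If $d_i\ge2$, the height of the $i$-th coordinate of $P_n$ is asymptotic to $c_id_i^n$ for some $c_i>0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{tri} $\Longrightarrow$ Theorem \ref{main3}]
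We have $\delta_f=d_j$ by Theorem \ref{known}(2). Theorem \ref{tri}, applied to the first $j$ coordinates, gives the required lower bound for the heights. Theorem \ref{known}(1) gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
We use induction on $N$. For $N=1$ the statement follows from the usual theory of canonical heights. Note that if $d_1=1$, the height changes by $O(1)$ at each step.

Let $N\ge2$. Regard $f$ as a skew product of type (A) over $Y=\A^{N-1}$, with $d=d_N$ and $a=a_N$. By induction we are in the setting of \S\ref{sec:can}. By Lemma \ref{can}, it is enough to derive a contradiction from $\hat h=0$.

Write the coordinates of $Y$ as $x=(x',z)$, where $z$ is the last one, and put $F'=\Qb(x')$. By induction,
\begin{equation}\label{scales}
h(x_n')=o(H_n),\qquad h(z_n)\sim H_n,\qquad H_{n+1}/H_n\to d_{N-1}.
\end{equation}

{\bf The choice of $\pi$.}
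Call a prime $\pi$ of $F'[z]$ periodic if $\pi\mid\sigma^t\pi$ for some $t\ge1$. This means that $(\pi)$ is a periodic point of the self-map of $\operatorname{Spec}F'[z]$ induced by $\sigma$. If such a prime divides some $\sigma^la$, its cycle contains a prime factor of $a$. So only finitely many periodic primes divide some $\sigma^la$.

On the other hand, the polynomials $\sigma^la$ together have infinitely many roots in $z$. Indeed, if $d_{N-1}\ge2$, then $\sigma^la$ has more than $d_{N-1}^l$ distinct roots, because two points have more than $e$ preimages under a polynomial of degree $e$. If $d_{N-1}=1$, then $N=2$ and $g$ is an affine map of infinite order. In that case one of the roots of $a$ has an infinite backward orbit.

Hence some $\sigma^la$ has a prime factor $\pi\in R$ which is not periodic and has degree $e\ge1$ in $z$. It divides the leading coefficient of $\Phi^{(l+1)}$. Replacing $f$ by $f^{l+1}$, we may assume $\pi\mid a$. We enlarge $K$ so that $\pi$ is defined over $K$.

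\begin{Claim}
There is a generic set $\cN$ along which
\begin{equation}\label{large}
\sum_{v\in S}\log\|\pi(x_n)\|_v=(e+o(1))H_n.
\end{equation}
\end{Claim}

\begin{proof}[Proof of the claim]
Choose a generic set $\cN$ along which
\[
\lambda_v(Q)=\lim H_n^{-1}\log\|Q(x_n)\|_v
\]
exists for all $v\in S$ and $Q\in F^*$. These limits are finite, since $Q(x_n)$ is a nonzero number of height $O(H_n)$ in a fixed number field. Then $-\lambda_v$ is a valuation. By \eqref{scales} it is trivial on $F'$, and $\sum_{v\in S}\max\{\lambda_v(z),0\}=1$.

We have $\lambda_v(\pi)=e\max\{\lambda_v(z),0\}$ unless $\lambda_v(z)\le0$ and $\lambda_v(\pi)<0$. In this exceptional case we call $v$ bad for $\cN$. Then $\pi$ generates the ideal of $F'[z]$ on which $\lambda_v$ is negative.

Passing from $\cN$ to $\cN+l$ replaces $\lambda_v$ by a positive multiple of $\lambda_v\circ\sigma^l$. If $v$ were bad for both $\cN+l$ and $\cN+l'$ with $l<l'$, we would get $\pi\mid\sigma^{l'-l}\pi$. So for some $l\le|S|$ no place is bad for $\cN+l$. This set satisfies \eqref{large}.
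\end{proof}

{\bf The auxiliary polynomial.}
Take $Y_j$ and $M$ from Proposition \ref{basis}, and put $t=\ord_\pi\det M$. Consider the $K(x')$-linear map
\[
K(x')[z]^m\longrightarrow\bigl(K(x')[z]/(\pi^t)\bigr)^m,\qquad b\longmapsto bM.
\]
By the Smith normal form, its image has dimension $e(mt-t)$. Its kernel therefore contains a vector $b\ne0$ with
\[
\deg_zb_j\le e(t-t/m)\le e(t-cD)\qquad(1\le j\le m).
\]
Put $Q=\pi^{-t}\sum_jb_jY_j$, which is nonzero. After multiplying $b$ by a nonzero element of $\cO_S[x']$, we may assume that the $b_j$ and $Q$ are polynomials over $\cO_S$.

For large $n\in\cN$, the number $Q(P_n)$ is a nonzero $S$-integer. The product formula, \eqref{scales}, \eqref{large} and Proposition \ref{basis}(2) give
\[
0\le\sum_{v\in S}\log\|Q(P_n)\|_v\le\bigl(e(t-cD)+CD^\theta-et+o(1)\bigr)H_n.
\]
Thus $ecD\le CD^\theta$, which is false for large $D$.
\end{proof}

\section{Monomial base case}\label{sec:mon}

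We recall the Subspace Theorem \cite[Theorem 7.2.2]{bg}. For each $v\in S$, let $\ell_{v,1},\dots,\ell_{v,k}$ be independent linear forms in $k$ variables over $K$, and let $\epsilon>0$. Then all $Z\in K^k$ outside finitely many proper subspaces satisfy
\[
\sum_{v\in S}\sum_{i=1}^k\log\frac{\|\ell_{v,i}(Z)\|_v}{\|Z\|_v}\ge-(k+\epsilon)h[Z].
\]
We need a version in which the coefficients are Laurent polynomials in $S$-units.

Let $x_n\in(\cO_S^*)^r$ and $H_n\to\infty$, where $n$ runs over an infinite set $\cN$. Suppose that for $v\in S$ the limits
\[
w_v=\lim_{n\in\cN}H_n^{-1}\bigl(\log\|x_{n,1}\|_v,\dots,\log\|x_{n,r}\|_v\bigr)\in\mathbb R^r
\]
exist. Then $\sum_{v\in S}w_v=0$. For a Laurent polynomial $b=\sum b_Ix^I$ put
\[
\deg_vb=\max\{\langle I,w_v\rangle\mid b_I\ne0\}.
\]
This function is additive on products, and $\log\|b(x_n)\|_v\le(\deg_vb+o(1))H_n$.

\begin{Prop}\label{subspace}
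Let $z_n\in K^m\setminus\{0\}$ with $h[z_n]/H_n\to\eta<\infty$. Assume that each nonzero linear form with coefficients in $K[x^{\pm1}]$ vanishes at $(x_n,z_n)$ for only finitely many $n\in\cN$. For $v\in S$, let $L_{v,1},\dots,L_{v,m}$ be such forms with determinant $\Delta_v\neq0$. Let $t_{v,j}$ be real numbers with
\[
\log\frac{\|L_{v,j}(x_n,z_n)\|_v}{\|z_n\|_v}\le(t_{v,j}+o(1))H_n.
\]
Then
\[
\sum_{v\in S}\Bigl(\sum_{j=1}^mt_{v,j}-\deg_v\Delta_v\Bigr)\ge-m\eta.
\]
\end{Prop}

\begin{proof}
Fix $v$ and omit it from the notation. We first make the forms triangular. Let $b_j$ be the coefficient of the variable $Z_m$ in $L_j$, and choose $i$ maximizing $\deg b_i-t_i$. For $j\ne i$, replace $L_j$ by $b_iL_j-b_jL_i$ and $t_j$ by $t_j+\deg b_i$. The assumed bounds remain true, and $\sum t_j-\deg\Delta$ does not change. Repeating this and renumbering, we may assume $L_j=\sum_{i\le j}b_{ji}Z_i$.

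Order $\Z^r$ by $\langle\cdot,w_v\rangle$, breaking ties lexicographically. Let $I_j$ be the largest exponent occurring in $b_{jj}$. Then $\deg\Delta=\sum_j\langle I_j,w_v\rangle$.

Let $B=[-k,k]^r\cap\Z^r$ and $B'=[-k+k_0,k-k_0]^r\cap\Z^r$. Here $k$ is large, and $k_0$ bounds the exponents occurring in the triangular forms at all $v\in S$. Regard the $x^IZ_j$ with $I\in B$ as $m|B|$ independent variables, ordered first by $j$ and then by $I$. For $I\in B'$, the product $x^IL_j$ is a linear form over $K$ in these variables, with largest variable $x^{I+I_j}Z_j$. These largest variables are distinct. So the forms $x^IL_j$ and the remaining variables make up a basis $\mathcal L_v$.

Put $\mathbf z_n=(x_n^Iz_{n,j})_{I\in B,\,j}$. The elements of $B$ sum to zero, and so do those of $B'$. Hence
\begin{equation}\label{upper}
\sum_{\ell\in\mathcal L_v}\log\frac{\|\ell(\mathbf z_n)\|_v}{\|z_n\|_v}
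\le|B'|\Bigl(\sum_jt_{v,j}-\deg_v\Delta_v\Bigr)H_n+o(H_n).
\end{equation}
Since the $x_n^I$ are $S$-units,
\[
\sum_{v\in S}\log\frac{\|\mathbf z_n\|_v}{\|z_n\|_v}=h[\mathbf z_n]-h[z_n].
\]
By assumption, a proper subspace contains $\mathbf z_n$ for only finitely many $n$. By the Subspace Theorem, the sum over $v\in S$ of the left side of \eqref{upper} is thus at least $-m|B|h[z_n]-\epsilon h[\mathbf z_n]$ for large $n$. Divide by $H_n$, and note that $h[\mathbf z_n]=O(H_n)$. Let $n\to\infty$, then $\epsilon\to0$, and then $k\to\infty$. As $|B|/|B'|\to1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $d>\delta_g$, so that we are in the setting of \S\ref{sec:can}. Suppose $\hat h=0$.

By hypothesis there are differences $I_1,\dots,I_r$ of exponents of $a$ and integers $l_i\ge0$ such that the $A^{l_i}I_i$ are independent. Therefore $H_n\le C\sum_ih(x_{n+l_i}^{I_i})+O(1)$. Take a generic set, pass to a subset on which the same summand is always the largest, and shift it by the corresponding $l_i$. By \eqref{base} we obtain a generic set $\cN$, exponents $I,I'$ of $a$ and $c_0>0$ such that
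\[
h(x_n^{I-I'})\ge c_0H_n\qquad(n\in\cN).
\]
We shrink $\cN$ so that the $w_v$ and the limits below exist.

Put $W(b)=\sum_{v\in S}\deg_vb$ for $b\in R\setminus\{0\}$. This function is additive on products. Since $\sum w_v=0$, it is nonnegative and vanishes on units. Moreover
\[
W(a)\ge\sum_{v\in S}\max\{\langle I-I',w_v\rangle,0\}\ge c_0.
\]
So $a$ has a prime factor $\pi$ with $W(\pi)>0$.

Take $Y_j$ and $M$ from Proposition \ref{basis}. Let $z_n$ be the vector of all monomials of degree at most $D$ in $y_n$. Its entries are $S$-integers and one of them is $1$, so $h[z_n]=\sum_{v\in S}\log\|z_n\|_v$. This is $O(H_n)$ by Lemma \ref{can}. Apply Proposition \ref{subspace} with $L_{v,j}=Y_j$ and
\[
t_{v,j}=\lim H_n^{-1}\bigl(\log\|(1,Y_1(P_n),\dots,Y_m(P_n))\|_v-\log\|z_n\|_v\bigr).
\]
Its nonvanishing hypothesis holds because $\cN$ is generic. The terms involving $z_n$ cancel, and we get
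\[
cmD\,W(\pi)\le W(\det M)\le mCD^\theta.
\]
This is false for large $D$. Hence $\hat h>0$, and Lemma \ref{can} finishes the proof.
\end{proof}

\section{Simple base case}\label{sec:simple}

\begin{Thm}\label{simple}
In the setting of \S\ref{sec:can}, let $Y=\Gm^r$, let $g$ be simple and let $f$ be of type {\rm(P)}. Then $\hat h>0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{simple} $\Longrightarrow$ Theorem \ref{main1}]
The case of $\Gm^r\times\PP^1$ follows from Lemma \ref{can}. Let $f$ be an endomorphism of $\Gm^r\times\A^1$ with leading coefficient $a$. If $a$ is a unit, then $f$ extends to an endomorphism of $\Gm^r\times\PP^1$. Otherwise Theorem \ref{main2} applies, because $\Q^r$ has no nonzero proper $A$-stable subspace.
\end{proof}

Simplicity is used through the next lemma.

\begin{Lem}\label{irr}
There is a generic set $\cN$ along which the $w_v$ exist, are not all zero, and have the following property. If $w_v\ne0$, then $\langle I,w_v\rangle\ne0$ for all $I\in\Q^r\setminus\{0\}$.
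\end{Lem}

\begin{proof}
Whenever the limits exist, $\sum_{v\in S}\max\{0,w_{v,1},\dots,w_{v,r}\}=1$. This settles the case $r=1$.

Let $r\ge2$. By simplicity the eigenvalues of $A$ are distinct, and neither they nor their quotients are roots of unity. In particular the spectral radius $\delta=\delta_g$ of $A$ exceeds $1$. Let $\delta\omega_1,\dots,\delta\omega_t$ be the eigenvalues of modulus $\delta$. The vectors $\ell_{v,n}=(\log\|x_{n,i}\|_v)_i$ satisfy $\ell_{v,n+1}={}^{\rm t}\!A\ell_{v,n}+\text{const}$. Therefore
\[
\delta^{-n}\ell_{v,n}=\sum_{i=1}^t\omega_i^n\,e_{v,i}+o(1),\qquad{}^{\rm t}\!A\,e_{v,i}=\delta\omega_i\,e_{v,i}.
\]
By Theorem \ref{known}(3), the $e_{v,i}$ are not all zero. If $e_{v,i}\neq0$, then $\langle I,e_{v,i}\rangle\ne0$ for all rational $I\ne0$, since the rational vectors orthogonal to $e_{v,i}$ form a proper $A$-stable subspace.

Let $\Gamma\subset(\mathbb C^*)^t$ be the compact group topologically generated by $\omega=(\omega_i)$. The coordinate characters are distinct on its identity component, because no $\omega_i/\omega_j$ with $i\ne j$ is a root of unity. So they are linearly independent on each component of $\Gamma$. Thus, if $I\ne0$ and some $e_{v,i}\ne0$, the real analytic function $\zeta\mapsto\sum_i\zeta_i\langle I,e_{v,i}\rangle$ has a nowhere dense zero set in $\Gamma$. Choose $\zeta$ outside these countably many zero sets.

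The sequence $\omega^n$ visits each neighbourhood of $\zeta$ with positive density. Hence there is a generic set along which $\omega^n\to\zeta$. Along it $H_n/\delta^n$ has a positive limit, and $w_v$ is a positive multiple of $\sum_i\zeta_ie_{v,i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Suppose $\hat h=0$. Then the heights of the $P_n$ are $O(\rho^n)$.

{\bf Reduction to three critical points.}
Suppose that $\sigma\Phi\circ\Phi$ has only two critical points over $\overline F$. Then so has $\Phi$, and they form the preimage under $\Phi$ of the critical points of $\sigma\Phi$. The Jacobian of $\Phi$ is $bQ^{d-1}$, with $b\in R$ and $Q$ a quadratic form over $R$. Every fibre map has degree $d$, so its Jacobian is nonzero and has no root of multiplicity above $d-1$. Hence the discriminant of $Q$ is a unit, and $Z=\{Q=0\}$ satisfies $f^{-1}(Z)=Z$.

The map $g$ lifts through the squaring map of $\Gm^r$, and $f$ and the orbit lift with it. After this base change the discriminant is a square, so $Z$ is a union of two disjoint sections. The complement of $Z$ is then isomorphic to $\Gm^{r+1}$. It contains the lifted orbit, which is dense and has heights $O(\rho^n)$. The lift of $f$ is a monomial map on it with dynamical degree $d$. This contradicts Theorem \ref{known}(3).

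Replacing $f$ by $f^2$, we may therefore assume that $\Phi$ has at least three critical points over $\overline F$.

{\bf The limit valuations.}
Enlarge $S$ so that $\cO_S$ is principal and the coefficient of the monomial $a$ is an $S$-unit. Write $y_n=[u_n]$, where $u_n\in\cO_S^2$ has coprime entries and $u_{n+1}=\Phi(x_n,u_n)$.

Let $R_\infty=\Qb[x^I\mid I\in\Q^r]$. For each $n$, extend $I\mapsto x_n^I$ to a homomorphism $\Q^r\to\Qb^*$. This lets us evaluate elements of $R_\infty$ at $x_n$. Take $\cN$ from Lemma \ref{irr}. Shrink it so that the following limits exist for all $v\in S$, $l\ge0$ and binary forms $Q$ over $R_\infty$:
\begin{align*}
\lambda_{v,l}(Q)&=\lim H_n^{-1}\bigl(\log\|Q(x_n,u_{n+l})\|_v-\deg Q\cdot\log\|u_{n+l}\|_v\bigr)\in[-\infty,\infty),\\
\gamma_{v,l}&=\lim H_n^{-1}\bigl(\log\|u_{n+l+1}\|_v-d\log\|u_{n+l}\|_v\bigr),\\
\eta_l&=\lim H_n^{-1}h(y_{n+l}).
\end{align*}
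Since $a$ is a monomial, the resultant identities show that $\gamma_{v,l}$ is finite, and that it is zero if $w_v=0$. The definitions, Lemma \ref{can} and \eqref{base} give
\begin{gather}
\sum_{v\in S}\gamma_{v,l}=\eta_{l+1}-d\eta_l,\qquad\eta_l\le C\rho^l,\label{eta}\\
\lambda_{v,l}(Q\circ\sigma^l\Phi)=\lambda_{v,l+1}(Q)+\gamma_{v,l}\deg Q.\label{push}
\end{gather}

If $w_v=0$, put $\nu_{v,l}=0$. Otherwise put
\[
\nu_{v,l}=\inf\bigl(\lambda_{v,l}(\ell_1)+\lambda_{v,l}(\ell_2)-\deg_v\det(\ell_1,\ell_2)\bigr)\le0,
\]
where $(\ell_1,\ell_2)$ runs over the pairs of independent linear forms over $R_\infty$.

Suppose $w_v\ne0$. By Lemma \ref{irr}, distinct monomials have distinct values of $\deg_v$, so $\lambda_{v,l}=\deg_v$ on $R_\infty$. The completion $\mathbb F_v$ of the fraction field of $R_\infty$ for $-\deg_v$ has residue field $\Qb$ and divisible value group. It is therefore algebraically closed. The function $\lambda_{v,l}$ extends by continuity to binary forms over $\mathbb F_v$. Taking the infimum over linear forms over $\mathbb F_v$ gives the same number $\nu_{v,l}$.

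Put $N_l=\sum_{v\in S}\nu_{v,l}+2\eta_l$.

\begin{Claim}
$N_0\ge0$.
\end{Claim}

\begin{proof}[Proof of the claim]
Choose a pair $(\ell_{v,1},\ell_{v,2})$ over $R_\infty$ for each $v\in S$, taking $(U,V)$ if $w_v=0$. These forms are Laurent polynomials in $\xi=(x_1^{1/k},\dots,x_r^{1/k})$ for some $k$. Let $K'/K$ be a finite Galois extension containing their coefficients and all $k$-th roots of $S$-units. The coordinates of the values $\xi_n$ lie in $K'$ and are units outside $S$. The sequence $(\xi_n,y_n)_{n\in\cN}$ is generic.

Let $v'$ be a place of $K'$ above $v\in S$. Then $\|\cdot\|_{v'}=\|\tau(\cdot)\|_v^{\kappa}$ for some $\tau\in{\rm Gal}(K'/K)$ and $\kappa>0$, and the exponents $\kappa$ of the places above $v$ sum to $1$. After shrinking $\cN$, we have $\tau(\xi_n)=\zeta\xi_n$ for a fixed tuple $\zeta$ of roots of unity. Let $\ell_{v',j}$ be obtained from $\ell_{v,j}(\zeta^{-1}\xi,U,V)$ by applying $\tau^{-1}$ to the coefficients. Then
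\[
\tau\bigl(\ell_{v',j}(\xi_n,u_n)\bigr)=\ell_{v,j}(\xi_n,u_n),
\]
and the determinants of the two pairs involve the same monomials. Proposition \ref{subspace} over $K'$, with $m=2$, now gives
\[
\sum_{v\in S}\bigl(\lambda_{v,0}(\ell_{v,1})+\lambda_{v,0}(\ell_{v,2})-\deg_v\det(\ell_{v,1},\ell_{v,2})\bigr)\ge-2\eta_0.
\]
The terms with $w_v=0$ are at most zero. Taking infima proves the claim.
\end{proof}

{\bf Covariants have small height.}
Let $\mathcal C$ be a covariant of type $(e,q)$, as defined in Appendix \ref{app}. If $\nu_{v,l}$ is finite, then
\begin{equation}\label{local}
\lambda_{v,l}\bigl(\mathcal C(\sigma^l\Phi)\bigr)\le\frac e2(\nu_{v,l+1}+2\gamma_{v,l})-\frac{ed-q}2\,\nu_{v,l}.
\end{equation}
For $w_v\ne0$ this follows from Lemma \ref{cov} and \eqref{push}. For $w_v=0$ the right side is zero and the inequality is clear. By \eqref{eta}, the sum over $v\in S$ of the right sides of \eqref{local} is
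\begin{equation}\label{total}
\frac e2N_{l+1}-\frac{ed-q}2N_l-q\eta_l.
\end{equation}

First let $\mathcal C$ be the resultant, which has type $(2d,0)$. The left sides of \eqref{local} are then the numbers $\deg_v\sigma^la$, which are finite and sum to zero. Starting from the claim, we see by induction that all $\nu_{v,l}$ are finite and that $N_{l+1}\ge dN_l\ge0$. But $N_l\le2\eta_l\le2C\rho^l$ and $\rho<d$. Hence $N_l=0$ for all $l$.

By Lemma \ref{nonconst} there are covariants $\mathcal C_1,\mathcal C_2$ of the same type $(e,q)$ such that $\varphi=\mathcal C_1(\Phi)/\mathcal C_2(\Phi)\in F(y)$ does not lie in $F$. Their values at $(x_{n+l},u_{n+l})$ are $S$-integers. So \eqref{local} and \eqref{total} give
\begin{equation}\label{small}
\limsup_{n\in\cN}\frac{h(\varphi(P_{n+l}))}{H_n}
\le\sum_{v\in S}\max_{i}\lambda_{v,l}\bigl(\mathcal C_i(\sigma^l\Phi)\bigr)+q\eta_l\le0.
\end{equation}

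{\bf An invariant fibration.}
The functions $\varphi$ and $\varphi\circ f$ are algebraically dependent over $F$. Write a relation as
\[
\sum_Ix^IE_I(\varphi,\varphi\circ f)=0,
\]
where the $E_I$ are finitely many nonzero polynomials over $\Qb$. Suppose that none of the functions $E_I(\varphi,\varphi\circ f)$ is zero. For large $n\in\cN$, their values at $P_n$ are then nonzero elements of a fixed number field, of height $o(H_n)$ by \eqref{small}. Choose $v$ with $w_v\ne0$. The $I$-th term of the relation has $v$-adic size $\exp((\langle I,w_v\rangle+o(1))H_n)$. By Lemma \ref{irr} one term dominates all the others, which is impossible. Hence $\varphi$ and $\varphi\circ f$ are algebraically dependent over $\Qb$.

The algebraic closure of $\Qb(\varphi)$ in $\Qb(x,y)$ is therefore stable under $f^*$. By L\"uroth's theorem it equals $\Qb(\psi)$ for some $\psi\notin F$. Thus $\psi\circ f=\bar f\circ\psi$ for a rational function $\bar f$. Comparing degrees in $y$ gives $\deg\bar f=d$.

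The indeterminacy locus of $\psi$ has codimension at least two, so it does not dominate $\Gm^r$. Since $(x_n)$ is generic, the points $\psi(P_n)$ are defined for all large $n$ and form an orbit of $\bar f$. Their heights are $O(\rho^n)$, so this orbit has canonical height zero and is finite. Then $(P_n)$ is not Zariski dense, a contradiction.
\end{proof}

\appendix
\section{Lemmas on binary forms}\label{app}

Let $\Phi=(\Phi_1,\Phi_2)$ be a pair of binary forms of degree $d$ in $u=(U,V)$. A \emph{covariant of type $(e,q)$} is a polynomial $\mathcal C(\Phi)(u)$ over $\Z$, homogeneous of degree $e>0$ in the coefficients of $\Phi$ and of degree $q$ in $u$, such that $p=(ed-q)/2\ge0$ and
\[
\mathcal C(B\circ\Phi\circ B')(u)=(\det B)^{e/2}(\det B')^{p}\,\mathcal C(\Phi)(B'u)\qquad(B,B'\in{\rm GL}_2).
\]

Let $\mathbb F$ be an algebraically closed field. Let $\lambda$ be a function from binary forms over $\mathbb F$ to $[-\infty,\infty)$ such that $-\lambda$ restricts to a valuation of $\mathbb F$. Assume that $\lambda(QQ')=\lambda(Q)+\lambda(Q')$, and that $\lambda(Q+Q')\le\max\{\lambda(Q),\lambda(Q')\}$ for forms of equal degree. For a pair $\Psi$ of forms of equal degree put
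\[
\nu(\Psi)=\inf_{B\in{\rm GL}_2(\mathbb F)}\bigl(\lambda((B\Psi)_1)+\lambda((B\Psi)_2)-\lambda(\det B)\bigr).
\]

\begin{Lem}\label{cov}
If $\nu=\nu(U,V)$ is finite, then every covariant of type $(e,q)$ satisfies
\[
\lambda(\mathcal C(\Phi))\le\frac e2\,\nu(\Phi)-p\,\nu.
\]
\end{Lem}

\begin{proof}
Let $\epsilon>0$. Choose independent linear forms $\ell=(\ell_1,\ell_2)$ such that $t_1+t_2-\lambda(\det\ell)\le\nu+\epsilon$, where $t_i=\lambda(\ell_i)$. Define
\[
\lambda'\Bigl(\sum_jc_j\ell_1^j\ell_2^{k-j}\Bigr)=\max_j\bigl(\lambda(c_j)+jt_1+(k-j)t_2\bigr).
\]
If $c_1\ne0$, the definition of $\nu$, applied to the pair $(c_1\ell_1+c_2\ell_2,\ell_2)$, gives $\lambda(c_1\ell_1+c_2\ell_2)\ge\lambda(c_1)+t_1-\epsilon$. By symmetry $\lambda\ge\lambda'-\epsilon$ on linear forms. Both functions are additive on products, and every form is a product of linear forms. Hence $\lambda\ge\lambda'-d\epsilon$ in degree $d$.

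Let $B\in{\rm GL}_2(\mathbb F)$ and $b_i=\lambda((B\Phi)_i)$. Write $(B\Phi)_i=\sum_jc_{ij}\ell_1^j\ell_2^{d-j}$. Then
\[
\lambda(c_{ij})\le b_i-jt_1-(d-j)t_2+d\epsilon.
\]
The $c_{ij}$ are the coefficients of $\Psi=B\circ\Phi\circ\ell^{-1}$, and
\[
\mathcal C(\Psi)(\ell_1,\ell_2)=(\det B)^{e/2}(\det\ell)^{-p}\,\mathcal C(\Phi).
\]
Consider a monomial $\ell_1^{k_1}\ell_2^{k_2}\prod c_{ij}$ occurring on the left. By covariance under diagonal matrices, it has $e/2$ factors with $i=1$ and $e/2$ with $i=2$. For the same reason $\sum j=p+k_1$ and $\sum(d-j)=p+k_2$. So $\lambda$ of this monomial is at most $\frac e2(b_1+b_2)-p(t_1+t_2)+ed\epsilon$. Since $t_1+t_2-\lambda(\det\ell)\ge\nu$, we obtain
\[
\lambda(\mathcal C(\Phi))\le\frac e2\bigl(b_1+b_2-\lambda(\det B)\bigr)-p\nu+ed\epsilon.
\]
Take the infimum over $B$ and let $\epsilon\to0$.
\end{proof}

The next lemma is classical; cf.\ \cite{olv}. Let $J$ be the Jacobian of $\Phi$, let $E$ be the Hessian of $J$, and let $G$ be the Jacobian of the pair $(J,E)$. Then $G^2$ and $E^3$ are covariants of type $(12,12d-24)$.

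\begin{Lem}\label{nonconst}
Over an algebraically closed field of characteristic zero, if $J$ is nonzero and has at least three distinct roots, then $G^2/E^3$ is a nonconstant function on $\PP^1$.
\end{Lem}

\begin{proof}
Let $k=\deg J$. In any affine coordinate, $E$ and $G$ are nonzero constant multiples of $kJJ''-(k-1)J'^2$ and $kJE'-(2k-4)J'E$. At a root of $J$ of multiplicity $i<k$, the first expression vanishes to order exactly $2i-2$. These orders add up to at most $2k-6$, whereas $\deg E=2k-4$. So $E$ has a zero at which $J\ne0$, say of order $b\ge1$. There $G$ has order $b-1$, and $G^2/E^3$ has a pole.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier 56 (2006).

\bibitem{bgt10} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

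\bibitem{bgt15} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).

\bibitem{bg} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{bcz} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003).

\bibitem{cs} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. 89 (1993).

\bibitem{cz} P. Corvaja and U. Zannier, \emph{Applications of Diophantine approximation to integral points and transcendence}, Cambridge Univ. Press, 2018.

\bibitem{dn} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. 86 (2011).

\bibitem{dml} \emph{Dynamical Mordell--Lang conjecture for endomorphisms of $\mathbb G_m\times\mathbb A^1$}, arXiv:2612.50237.

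\bibitem{hs} F. Hu and J. Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.

\bibitem{ing} P. Ingram, \emph{Solutions to difference equations have few defects}, preprint, 2020.

\bibitem{kaw} S. Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. 130 (2008).

\bibitem{ks14} S. Kawaguchi and J. H. Silverman, \emph{Examples of dynamical degree equals arithmetic degree}, Michigan Math. J. 63 (2014).

\bibitem{ks} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem{lev} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. 215 (2019).

\bibitem{mat} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

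\bibitem{ms} Y. Matsuzawa and K. Sano, \emph{Arithmetic and dynamical degrees of self-morphisms of semi-abelian varieties}, Ergodic Theory Dynam. Systems 40 (2020).

\bibitem{mss} Y. Matsuzawa, K. Sano and T. Shibata, \emph{Arithmetic degrees and dynamical degrees of endomorphisms on surfaces}, Algebra Number Theory 12 (2018).

\bibitem{mw} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{mx} Y. Matsuzawa and J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, J. London Math. Soc. (2025).

\bibitem{mz} S. Meng and G. Zhong, \emph{Kawaguchi--Silverman conjecture for int-amplified endomorphism}, preprint, 2024.

\bibitem{olv} P. J. Olver, \emph{Classical invariant theory}, Cambridge Univ. Press, 1999.

\bibitem{sil} J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems 34 (2014).

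\bibitem{xie} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, preprint, 2024.

\end{thebibliography}

\end{document}
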